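# Shape calculus for unfitted discretizations with arbitrary cuts: high-order level sets, aligned faces, and tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract**

Exact derivatives of boundary integrals on a fixed background mesh have been available for piecewise-linear level-set functions whose zero set avoids the mesh nodes. This article removes both restrictions. The level-set function may be of any degree on a polytopal mesh in any dimension, the perturbation may have any sign, and the integrand may depend on the normal and jump between elements. The boundary may pass through nodes, contain edges and faces, and be tangent to faces to any order. Whenever the element-wise gradients are nonzero on the zero set, the increment of the integral equals a boundary-supported first-order term plus one explicit singular term, up to a higher-order remainder. The singular term is absent for continuous integrands, unless the level-set function folds at a face or the boundary is tangent to that of the hold-all. We obtain necessary and sufficient conditions for continuity and, in the absence of the singular term, for differentiability. In the piecewise-linear case, no condition on the level-set function is needed at all. The calculus is applied to a discrete compliance problem in which the set of active elements is allowed to change.

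## 1 Introduction

In a fictitious-domain method, the computational domain is often the set where a finite-element function $\phi$ is negative. An optimization algorithm then changes the shape by changing $\phi$, while the mesh stays fixed. Descent methods need the derivative of the function that is actually computed, so one would like to differentiate integrals over $\{\phi<0\}$ and $\{\phi=0\}$ exactly with respect to $\phi$.

Building on the dilations of Delfour [4], Berggren [1] developed such a calculus for piecewise-linear $\phi$ in two and three dimensions, perturbed by a nodal basis function. His formula for boundary integrals [1, Thm. 6.11] contains jump terms supported where the boundary crosses the mesh faces. It is proved under the assumption that the boundary contains no mesh node, and the general case is left open there. The excluded configurations are hard to avoid, since one of them occurs each time a nodal value changes sign.

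The calculus has since been extended in several directions. Wegert et al. [12] let the boundary meet that of the hold-all, and they point to integrands depending on the normal as a case needing further work. Wegert, Berggren, and Challis [11] treat several level-set functions. Manyer and Wegert [9] treat manifolds and isoparametrically mapped meshes. For boundary integrals, all three articles keep the piecewise-linear level-set function and the assumption on the nodes, and [9] identifies high-order interfaces within an element as an unresolved case. More is known for volume integrals, for which Shahan and Walker [10] establish Fréchet differentiability of discrete unfitted functionals. Gangl and Gfrerer [6] combine discrete shape and topological sensitivities in two dimensions.

The purpose of this article is to give the boundary formula for all degrees and all positions of the boundary relative to the mesh. The main result is theorem 4.2. It adds two ingredients to Berggren's formula. First, a piece of the boundary lying on the mesh skeleton is assigned to those elements and faces into which the perturbation moves it. Second, where the boundary is tangent to a face, there is an extra term, a weighted area of the part of the face swept over. This term accounts for every failure of semidifferentiability.

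One might hope for a finite semiderivative with no condition whatsoever. The examples in § 4.3 show that this is false. They also show that, from degree two on, the one remaining hypothesis, a nonvanishing gradient on the zero set, cannot be dropped.

The proof does not parametrize the swept region. It starts from an exact increment identity, which generalizes [1, eq. (6.46)] and is derived with the regularized delta function familiar from level-set methods [13]. The new point is the treatment of tangencies. Once the singular term has been separated, the jump across a face vanishes *quadratically* in the tangential gradient of $\phi$. A further integration by parts within the face then controls the tangencies, whatever their structure.

A model problem is introduced in § 2 and the notation in § 3. The results are presented in § 4, and their proofs are deferred to § 5.

## 2 A model shape optimization problem

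As in [1], we use compliance minimization for the Poisson problem

$$
-\Delta u=r\quad\text{in }\Omega,\qquad \alpha u+\frac{\partial u}{\partial n}=0\quad\text{on }\partial\Omega,
$$

where $\alpha\ge0$ and $\Omega=\{\phi<0\}$. Let $U_h$ be a fixed finite-dimensional space of continuous piecewise polynomials on the background mesh. Homogeneous Dirichlet conditions on mesh faces may be built into $U_h$. The discrete compliance is

$$
J_h(\phi)=\sup_{v\in U_h}\mathcal L(\phi,v),\qquad
\mathcal L(\phi,v)=\int_\Omega\big(2rv-|\nabla v|^2\big)\,dV-\alpha\int_{\partial\Omega}v^2\,dS. \tag{2.1}
$$

A maximizer $u_h$ solves the unstabilized fictitious-domain equations, and $J_h(\phi)=\int_\Omega ru_h\,dV$. When the boundary touches the mesh skeleton, an arbitrarily small perturbation can activate new degrees of freedom. Differentiability of the state can therefore not be taken for granted.

## 3 Shape functions and level-set domain paths

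Let $d\ge2$, and let $\mathscr T_h$ be a finite family of disjoint, bounded, open, convex polytopes in $\mathbb R^d$ whose closures meet face to face. The hold-all $D$ is the interior of the union of these closures. We denote by $\mathscr S_h$ and $\mathscr E_h$ the relatively open faces and subfaces, of dimensions $d-1$ and $d-2$. We write $K\sim S$ if $S$ is a face of $K$, and $S\sim e$ if $e$ is a subface on $\partial S$.

For $P\in\mathscr T_h\cup\mathscr S_h$, let $\nabla_P$ be the gradient within the affine hull of $P$, and let $\mu_P$ be the outward unit normal of $P$ within this hull. For elements we write $\nu_K=\mu_K$. The measures $dV$, $dS$, and $d\gamma$ are the Hausdorff measures of dimensions $d$, $d-1$, and $d-2$. In particular, $d\gamma$ is the counting measure if $d=2$.

The space $C^k(\overline{\mathscr T}_h)$ consists of the functions $f$ for which each restriction $f_K$ extends to a $C^k$ function on $\mathbb R^d$. Level-set functions and their perturbations are taken from

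$$
\mathcal X=C^0(\overline D)\cap C^2(\overline{\mathscr T}_h),\qquad 
\|w\|=\max_K\max_{\overline K}\max\{|w|,|\nabla w_K|,|D^2w_K|\}.
$$

This space contains the continuous finite-element spaces of all degrees.

**Definition 3.1.** A function $\phi\in\mathcal X$ is *regular* if $\nabla\phi_K\neq0$ on $\overline K\cap\{\phi=0\}$ for each $K\in\mathscr T_h$.

Regularity is an open condition, and it places no restriction on how the zero set meets the mesh. For piecewise-affine $\phi$, it excludes only that $\phi$ vanishes on a whole element.

For $w\in\mathcal X$ and $P\in\mathscr T_h\cup\mathscr S_h$, define

$$
\Gamma_P^w=\{x\in P\mid \phi=0,\ \nabla_P\phi\ne0\}\ \cup\ \{x\in\partial P\mid\phi=0,\ w\,\mu_P\cdot\nabla_P\phi>0\}, \tag{3.1}
$$

where only points of $\partial P$ at which $\mu_P$ is defined are considered. Along the path $t\mapsto\phi+tw$, the zero set moves within $P$ with velocity $-w\nabla_P\phi/|\nabla_P\phi|^2$. Thus, a point of $\partial P$ is included when it moves into $P$.

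With $\Omega=\{x\in D\mid\phi(x)<0\}$ and $n_K=\nabla\phi_K/|\nabla\phi_K|$, the shape functions are

$$
J_1(\phi)=\int_\Omega f\,dV,\qquad J_2(\phi)=\sum_{K\in\mathscr T_h}\int_{\Gamma_K^1}F_K(x,n_K)\,dS. \tag{3.2}
$$

Here $\Gamma_K^1$ is set (3.1) for the constant $w=1$. If $\Omega$ is a Lipschitz domain with boundary $\{\phi=0\}$, then $J_2$ is the usual boundary integral, with traces taken from inside $\Omega$. A crack is counted once from each side.

We extend $F_K(x,\xi)$ to be positively homogeneous of degree one in $\xi\ne0$, and we assume throughout that

$$
Z_K=\nabla_\xi F_K\in C^1\big(\overline K\times(\mathbb R^d\setminus\{0\})\big)^d .
$$

The field $Z_K$ is the Cahn–Hoffman vector [7], and Euler's identity gives $\xi\cdot Z_K=F_K$. The integrands of [1] correspond to $F=f|\xi|$ with $f\in C^1(\overline{\mathscr T}_h)$. Flux integrals, anisotropic perimeters, and pullbacks of surface integrals from curved meshes are also included.

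Semiderivatives are denoted $dJ(\phi;w)=\lim_{t\to0^+}\big(J(\phi+tw)-J(\phi)\big)/t$. Finally, with $\chi_\phi$ the indicator function of $\{\phi<0\}$ on $\overline D$, we set

$$
\theta_w=\chi_{\phi+w}-\chi_\phi .
$$

Note that $\theta_w$ vanishes unless $|\phi|\le\|w\|$.

## 4 Shape calculus for arbitrary cuts

### 4.1 The directional-derivative expressions

The volume formula is a mild extension of results in [1, 10]. We state it because it is needed below.

**Theorem 4.1.** *If $\phi$ is regular and $f\in C^0(\overline{\mathscr T}_h)$, then, as $\|w\|\to0$,*

$$
J_1(\phi+w)=J_1(\phi)-\sum_{K\in\mathscr T_h}\int_{\Gamma_K^w}f_K\frac{w}{|\nabla\phi_K|}\,dS+o(\|w\|).
$$

The boundary formula involves a curvature and a jump, both defined near the zero set:

$$
H_K=\nabla\cdot\big[Z_K(x,\nabla\phi_K(x))\big],\qquad a_S=\sum_{K\sim S}\nu_K\cdot Z_K(x,\nabla\phi_K). \tag{4.1}
$$

For $F=f|\xi|$, these are $H_K=\partial f_K/\partial n+f_K\nabla\cdot n_K$ and $a_S=\sum_{K\sim S}f_K\,n_K\cdot\nu_K$.

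The *tangency set* of a face $S$ is the compact set

$$
T_S=\{x\in\overline S\mid \phi=0,\ \nabla_S\phi=0\}.
$$

By regularity, $\sigma_K=\operatorname{sgn}(\nu_K\cdot\nabla\phi_K)$ is locally constant and nonzero near $T_S$ for each $K\sim S$. Let $g_S$ be any continuous function on $\overline S$ such that

$$
g_S=\sum_{K\sim S}\sigma_KF_K(x,\sigma_K\nu_K)\qquad\text{in a neighborhood of }T_S. \tag{4.2}
$$

We say that $F$ is *compatible* with $\phi$ if every $g_S$ can be chosen to be zero, and in that case we make this choice.

**Theorem 4.2.** *Let $\phi\in\mathcal X$ be regular. Then, as $\|w\|\to0$ in $\mathcal X$,*

$$
J_2(\phi+w)=J_2(\phi)+W(w)+L(w)+o(\|w\|), \tag{4.3}
$$

*where*

$$
W(w)=-\sum_{S\in\mathscr S_h}\int_Sg_S\,\theta_w\,dS, \tag{4.4}
$$

$$
L(w)=-\sum_{K\in\mathscr T_h}\int_{\Gamma_K^w}H_K\frac{w}{|\nabla\phi_K|}\,dS+\sum_{S\in\mathscr S_h}\int_{\Gamma_S^w}(a_S-g_S)\frac{w}{|\nabla_S\phi|}\,d\gamma. \tag{4.5}
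$$

*The integrals converge absolutely, $L$ is positively homogeneous, and $|L(w)|\le C\|w\|$. Consequently, a finite semiderivative $dJ_2(\phi;w)$ exists if and only if $W(tw)/t$ has a finite limit as $t\to0^+$.*

*If $F$ is compatible with $\phi$, then $J_2$ is Lipschitz continuous in a neighborhood of $\phi$, and $dJ_2(\phi;w)=L(w)$ for every $w\in\mathcal X$.*

Compatibility holds if each face $S$ satisfies one of the following two conditions.

1. The set $T_S$ is empty. The integrand may then jump arbitrarily across $S$, and the zero set may contain nodes and subfaces of $S$.
2. The face is shared by elements $K_1$ and $K_2$, with $\sigma_{K_1}=-\sigma_{K_2}$ on $T_S$, and $F_{K_1}(x,\pm\nu_{K_1})=F_{K_2}(x,\pm\nu_{K_1})$ on $\overline S$.

The sign condition says that $\phi$ does not fold at $S$. The condition on $F$ holds for $f|\xi|$ with continuous $f$, and for fluxes $q\cdot\xi$ with a continuous normal component. Under condition 2, the set $T_S$ can be arbitrary.

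*Remark* 4.3. Suppose that the integrand varies as $F+tF'+o(t)$, uniformly on unit vectors, with $F$ and $F'$ both compatible. Then the semiderivative gains the term $J_2(\phi)$ evaluated with integrand $F'$. This follows from linearity in the integrand, since (4.3) with $F=|\xi|$ shows that the area is locally bounded.

### 4.2 Continuity and differentiability

The following criteria are pointwise, and they do not depend on which finite-element space supplies the perturbations.

**Corollary 4.4.** *Let $\phi$ be regular, and let $\mathcal V\subset\mathcal X$ be a subspace containing the affine functions. Consider $J_2$ on $\phi+\mathcal V$.*

(i) *$J_2$ is continuous at $\phi$ if and only if $g_S=0$ almost everywhere on $S\cap\{\phi=0\}$ for each $S\in\mathscr S_h$.*

(ii) *Let $F$ be compatible with $\phi$. Then $J_2$ is Fréchet differentiable at $\phi$ if and only if*

$$
b_S=\sum_{K\sim S}\frac{H_K}{\nu_K\cdot\nabla\phi_K}\qquad\text{and}\qquad c_e=\sum_{\substack{S\sim e\\ \mu_S\cdot\nabla_S\phi\ne0}}\frac{a_S}{\mu_S\cdot\nabla_S\phi}
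$$

*vanish $dS$-almost everywhere on each $S\cap\{\phi=0\}$ and $d\gamma$-almost everywhere on each $e\cap\{\phi=0\}$, respectively.*

(iii) *If $\phi$ is piecewise polynomial of total degree at most $k$ and vanishes identically on no face, then $J_2(\phi+w)-J_2(\phi)=O(\|w\|^{1/k})$ for every integrand.*

The condition in (ii) is automatic for a piecewise polynomial that vanishes identically on no subface. In three dimensions, therefore, nodes on the boundary do not by themselves harm differentiability.

In the piecewise-affine case, even regularity can be dispensed with. Let $J_2^K$ denote the contribution of element $K$ to $J_2$. By (3.1), it is zero if the level-set function vanishes identically on $K$.

**Corollary 4.5.** *Let $\phi,w\in\mathcal X$ be arbitrary piecewise-affine functions. Then, as $t\to0^+$,*

$$
J_2(\phi+tw)=J_2(\phi)+\Lambda(w)+tL(w)+o(t),
$$

$$
\Lambda(w)=\sum_{K:\ \phi_K\equiv0}J_2^K(w)-\sum_{S:\ \phi|_S\equiv0}\int_{S\cap\{w<0\}}g_S\,dS .
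$$

*Here $g_S$ and $L$ are computed on the mesh from which the elements with $\phi_K\equiv0$ have been removed, and $g_S$ is omitted from (4.5). A finite semiderivative exists if and only if $\Lambda(w)=0$.*

In the setting of [1], $\phi$ is regular and $w\ge0$, so $\Lambda(w)=0$. Hence, for every $f\in C^1(\overline{\mathscr T}_h)$ and with no assumption on the nodes,

$$
dJ_2(\phi;w)=-\sum_K\int_{\Gamma_K^w}\frac{\partial f_K}{\partial n}\frac{w}{|\nabla\phi_K|}\,dS+\sum_S\int_{\Gamma_S^w}\Big(\sum_{K\sim S}f_K\,n_K\cdot\nu_K\Big)\frac{w}{|\nabla_S\phi|}\,d\gamma. \tag{4.6}
$$

A subface lying in the boundary thus collects the jumps of all adjacent faces on which $\phi$ is negative.

To compare with [1], let $n^S=\nabla_S\phi/|\nabla_S\phi|$ and write $n_K=\beta_1n^S+\beta_2\nu_K$. The co-normal used there is $m_K=-\beta_2n^S+\beta_1\nu_K$, so $n_K\cdot\nu_K=-n^S\cdot m_K$. When the boundary avoids the nodes, (4.6) is therefore [1, Thm. 6.11], with the faces on $\partial D$ supplying the additional term of [12].

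### 4.3 What cannot be improved

In these examples, $F=f|\xi|$, the perturbations are constants, and $t>0$ is small.

*A node on the boundary produces a kink.* Divide $(-1,1)^2$ into its four quadrants, and let $f=1$ and $\lambda>0$. Set $\phi=2|x|+y$ for $y\le0$ and $\phi=2|x|+\lambda y$ for $y\ge0$. Adding up the lengths of the line segments, we find

$$
J_2(\phi+t)=\sqrt5-t\sqrt5,\qquad J_2(\phi-t)=\sqrt5+t\sqrt{1+4/\lambda^2}.
$$

This agrees with $c_e=\sqrt{1+4/\lambda^2}-\sqrt5$ at the origin. Both convex and concave kinks occur.

*A tangency produces fractional powers.* Divide $(-1,1)\times(-2,2)$ along $y=0$, and let $f$ take constant values $f_-$ below and $f_+$ above. Set $\phi=x^2+y$ below and $\phi=x^2+\lambda y$ above. Then

$$
\begin{aligned}
J_2(\phi-t)-J_2(\phi)&=2\int_0^{\sqrt t}\Big(f_+\sqrt{1+4x^2/\lambda^2}-f_-\sqrt{1+4x^2}\Big)dx\\
&=2(f_+-f_-)\,t^{1/2}+\tfrac43\big(f_+\lambda^{-2}-f_-\big)\,t^{3/2}+O(t^{5/2}).
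\end{aligned}
$$

The first term is $W(-t)$, so without compatibility the semiderivative can be infinite. The second term shows that the remainder in (4.3) need not be $O(\|w\|^2)$, even for the perimeter. If $x^2$ is replaced by $x^k$ and $f_+\ne f_-$, then $W(-t)$ is a nonzero multiple of $t^{1/k}$. The exponent in corollary 4.4 (iii) is therefore sharp.

*In three dimensions, the type of tangency matters.* Divide $(-1,1)^2\times(-3,3)$ along $z=0$, again with values $f_\pm$. For $\phi=z+x^2+y^2$, we get $W(-t)=\pi(f_+-f_-)t$, a finite contribution to the semiderivative from a single point. For $\phi=z+xy$, we get $W(-t)=2(f_+-f_-)\,t\,(1-\log t)$.

*Regularity is needed from degree two on.* On the single element $(-1,1)^2$, let $\phi=x^2+y^2$ and $f=1$. Then $J_2(\phi)=0$ and $J_2(\phi-t)=2\pi\sqrt t$. Products with a cube give examples in all dimensions. Such singular perturbations are unrelated to the mesh; see Laurain [8].

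### 4.4 Shape calculus for the model problem

Let $r\in C^0(\overline{\mathscr T}_h)$, and let $\phi\in\mathcal X$ be positive on $\partial D$. Assume that there is a field $\boldsymbol V\in C^1(\overline D)^d$ with

$$
\boldsymbol V\cdot\nabla\phi_K>0\quad\text{on }\overline K\cap\{\phi=0\}\text{ for each }K. \tag{4.7}
$$

Near its zero set, $\phi$ then increases at a positive rate along locally fixed directions. Hence $\Omega$ is a Lipschitz domain with boundary $\{\phi=0\}$, and this persists under small perturbations. Condition (4.7) also rules out folds, so $F=f|\xi|$ is compatible whenever $f$ is continuous.

Assume finally that $\int_\Omega|\nabla v|^2\,dV+\alpha\int_{\partial\Omega}v^2\,dS$ vanishes, for $v\in U_h$, only if $v=0$ in $\Omega$. This is automatic if $\alpha>0$.

For fixed $v$, theorems 4.1 and 4.2 give the semiderivative of $\mathcal L(\cdot,v)$ in direction $w$ as

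$$
\begin{aligned}
\mathcal L'(v)={}&-\sum_K\int_{\Gamma_K^w}\Big(2rv-|\nabla v|^2-\alpha\Big(\frac{\partial v^2}{\partial n}+v^2\nabla\cdot n_K\Big)\Big)\frac{w}{|\nabla\phi_K|}\,dS\\
&-\alpha\sum_S\int_{\Gamma_S^w}v^2\Big(\sum_{K\sim S}n_K\cdot\nu_K\Big)\frac{w}{|\nabla_S\phi|}\,d\gamma .
\end{aligned} \tag{4.8}
$$

Let $\mathscr B$ be the set of elements $K$ for which $K\cap\Omega=\emptyset$ and $\Gamma_K^w$ has positive measure. These are the inactive elements entered by a face-aligned piece of the boundary.

**Theorem 4.6.** *Under the above assumptions, let $w\in\mathcal X$. Suppose that $\mathscr B$ is empty or that the functions in $U_h$ are piecewise affine. Then*

$$
dJ_h(\phi;w)=\max\{\mathcal L'(v)\mid v\in U_h,\ v=u_h\text{ in }\Omega\}.
$$

*If $\mathscr B$ is empty, this value is $\mathcal L'(u_h)$.*

The set $\mathscr B$ is empty if $w\ge0$, and also if the boundary meets the faces only in null sets. The theorem does not cover states of higher degree when $\mathscr B\neq\emptyset$. The conclusion has the form of Danskin's theorem [3], but it needs a separate proof because the maximizers in (2.1) form an unbounded set.

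## 5 Proofs

We repeatedly use the standard fact that the gradient of a Lipschitz function vanishes almost everywhere on each of its level sets [5]. Integrals written without a measure are taken with respect to the Hausdorff measure of the natural dimension.

### 5.1 The domain integral $J_1$

The first lemma is stated for faces as well as for elements. Theorem 4.1 follows by taking $P=K$ and $q=f_K$ and summing over the elements.

**Lemma 5.1.** *Let $P\in\mathscr T_h\cup\mathscr S_h$, $\phi\in\mathcal X$, and $q\in C^0(\overline P)$. Suppose that $\nabla_P\phi\ne0$ on $\operatorname{supp}q\cap\{\phi=0\}$. Then, as $\|w\|\to0$,*

$$
\int_Pq\,\theta_w=-\int_{\Gamma_P^w}q\,\frac{w}{|\nabla_P\phi|}+o(\|w\|). \tag{5.1}
$$

*Proof.* We work in the affine hull of $P$, extend $\phi|_{\overline P}$ to a $C^2$ function there, and drop the subscript $P$. A part of $q$ supported away from the zero set contributes nothing for small $w$. By a partition of unity, we may therefore assume that $q$ is supported in an open ball $B$ on which $\partial_s\phi\ge c>0$, in suitable orthonormal coordinates $(y,s)$. The zero set in $B$ is then a $C^1$ graph $s=s(y)$.

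For fixed $y$, the set $I_y=\{s\mid(y,s)\in P\cap B\}$ is an interval. Its subset where $|\phi|\le\|w\|$ has length at most $2\|w\|/c$. Thus

$$
i_w(y)=\int_{I_y}q\,\theta_w\,ds=O(\|w\|)\quad\text{uniformly in }y.
$$

If the line contains no zero of $\phi$ in $\operatorname{supp}q$, then $i_w(y)=0$ for small $w$. Otherwise, let $x=(y,s(y))$ be this zero. On the part of $I_y$ where $|\phi|\le\|w\|$,

$$
(\phi+w)(y,s)=w(x)+\partial_s\phi(x)\,(s-s(y))+o(\|w\|).
$$

Hence, apart from a set of length $o(\|w\|)$, the function $\theta_w$ equals $-\operatorname{sgn}w(x)$ on the part of $I_y$ between $s(y)$ and $s(y)-w(x)/\partial_s\phi(x)$, and it vanishes elsewhere. If $x\in P$, this gives

$$
i_w(y)=-\frac{q(x)w(x)}{\partial_s\phi(x)}+o(\|w\|). \tag{5.2}
$$

Now let $x\in\partial P$. After discarding a null set of $y$ that does not depend on $w$, we may assume that $\mu$ is defined at $x$ and that $\nabla\phi(x)$ is parallel to $\mu$. Let $\mu_s$ be the $s$-component of $\mu$. Since $\partial_s\phi=(\mu\cdot\nabla\phi)\mu_s>0$, the line is transversal to $\partial P$ at $x$. The displacement $-w(x)/\partial_s\phi(x)$ points into $P$ exactly when $w\,\mu\cdot\nabla\phi>0$. In that case (5.2) holds, and otherwise $i_w(y)=o(\|w\|)$.

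We divide the errors by $\|w\|$ and apply dominated convergence in $y$ along an arbitrary sequence $w_j\to0$. On the graph, $dy/\partial_s\phi$ equals the surface measure divided by $|\nabla\phi|$, which yields (5.1). □

### 5.2 The boundary integral $J_2$

The next lemma replaces transversality. Fix a smooth function $\zeta$ with values in $[0,1]$ such that $\zeta(\xi)=1$ for $|\xi|\le1$ and $\zeta(\xi)=0$ for $|\xi|\ge2$.

**Lemma 5.2.** *Let $P\in\mathscr T_h\cup\mathscr S_h$ and $\phi\in\mathcal X$. There is a constant $C_P$, independent of $\phi$, such that the function*

$$
\omega(\eta)=C_P\Big(\eta+\int_{P\cap\{|\nabla_P\phi|\le2\eta\}}|D_P^2\phi|\Big)
$$

*satisfies, for all $t,\eta>0$ and $w\in\mathcal X$,*

$$
\int_{P\cap\{|\phi|\le t,\ |\nabla_P\phi|\le\eta\}}|\nabla_P\phi|^2\le t\,\omega(\eta),\qquad
\int_{\Gamma_P^w\cap\{|\nabla_P\phi|<\eta\}}|\nabla_P\phi|\le2\,\omega(\eta). \tag{5.3}
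$$

*Moreover, $\omega(\eta)\to0$ as $\eta\to0$, and*

$$
\int_{P\cap\{|\phi|\le t\}}|\nabla_P\phi|^2\le Ct\|\phi\|. \tag{5.4}
$$

*Proof.* Again we drop the subscript $P$. Let $\bar\phi=\max(-t,\min(\phi,t))$ and $\beta(\xi)=\zeta(\xi/\eta)\,\xi$. Then $|\beta|\le2\eta$, and $D\beta$ is bounded independently of $\eta$ and supported in $|\xi|\le2\eta$. The first integral in (5.3) is at most

$$
\int_P\nabla\bar\phi\cdot\beta(\nabla\phi)=\int_{\partial P}\bar\phi\,\mu\cdot\beta(\nabla\phi)-\int_P\bar\phi\,\nabla\cdot\big[\beta(\nabla\phi)\big]\le t\,\omega(\eta).
$$

The choice $\eta=\|\phi\|$ gives (5.4). Since $D^2\phi=0$ almost everywhere on $\{\nabla\phi=0\}$, dominated convergence shows that $\omega(\eta)\to0$.

For the second inequality, choose continuous functions $q_j\ge0$, supported in $\{\nabla\phi\ne0\}$, that increase to $|\nabla\phi|^2\,1_{\{|\nabla\phi|<\eta\}}$. Apply lemma 5.1 to $q_j$ with the constant perturbations $\pm t$, divide by $t$, and let $t\to0^+$. By the first inequality,

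$$
\int_{\Gamma^{\pm1}}\frac{q_j}{|\nabla\phi|}\le\omega(\eta).
$$

Now use monotone convergence and the inclusion $\Gamma^w\subset\Gamma^{1}\cup\Gamma^{-1}$. □

We write $H_K[\psi]$ and $a_S[\psi]$ for quantities (4.1) computed from a level-set function $\psi$.

**Lemma 5.3.** *Suppose that $\phi_\tau=\phi+\tau w$ is regular for each $\tau\in[0,1]$. At points where $\theta_w\ne0$, let $\tau(x)=-\phi(x)/w(x)\in[0,1]$, and set $H_K^*(x)=H_K[\phi_\tau](x)$ and $a_S^*(x)=a_S[\phi_\tau](x)$ with $\tau=\tau(x)$. Then*

$$
J_2(\phi+w)-J_2(\phi)=\sum_K\int_KH_K^*\,\theta_w\,dV-\sum_S\int_Sa_S^*\,\theta_w\,dS. \tag{5.5}
$$

*Proof.* Let $\delta\ge0$ be smooth, compactly supported in $(-1,0)$, and of unit integral. Put $\delta_\epsilon(s)=\delta(s/\epsilon)/\epsilon$ and

$$
J^\epsilon(\psi)=\sum_K\int_KF_K(x,\nabla\psi)\,\delta_\epsilon(\psi)\,dV .
$$

We first show that $J^\epsilon(\psi)\to J_2(\psi)$ as $\epsilon\to0$ for each regular $\psi$. Let $q\in C^0(\overline K)$ agree with $F_K(x,\nabla\psi)$ near the zero set, and let $G(s)=\int_{K\cap\{\psi<s\}}q\,dV$. By lemma 5.1 with the perturbation $-s$, and by homogeneity,

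$$
G(s)=G(0)+sJ_2^K(\psi)+o(s)\qquad\text{as }s\to0^-.
$$

Hence $\int_Kq\,\delta_\epsilon(\psi)\,dV=-\int\delta_\epsilon'(s)G(s)\,ds\to J_2^K(\psi)$.

By compactness, there are $\rho,c>0$ such that $|\nabla\phi_\tau|\ge c$ wherever $|\phi_\tau|\le\rho$, for all $\tau\in[0,1]$. Let $\epsilon<\rho$ and $Z^\tau=Z_K(x,\nabla\phi_\tau)$. Using Euler's identity and the divergence theorem, we find

$$
\begin{aligned}
\frac{d}{d\tau}J^\epsilon(\phi_\tau)
&=\sum_K\int_K\Big(Z^\tau\cdot\nabla w\;\delta_\epsilon(\phi_\tau)+Z^\tau\cdot\nabla\phi_\tau\;w\,\delta_\epsilon'(\phi_\tau)\Big)dV\\
&=\sum_K\int_KZ^\tau\cdot\nabla\big(w\,\delta_\epsilon(\phi_\tau)\big)\,dV\\
&=-\sum_K\int_KH_K[\phi_\tau]\,w\,\delta_\epsilon(\phi_\tau)\,dV+\sum_S\int_Sa_S[\phi_\tau]\,w\,\delta_\epsilon(\phi_\tau)\,dS .
\end{aligned}
$$

In the last step we used that $w\,\delta_\epsilon(\phi_\tau)$ is continuous across faces.

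Integrate over $\tau\in[0,1]$ and exchange the order of integration. For fixed $x$, the measure $w\,\delta_\epsilon(\phi+\tau w)\,d\tau$ has total variation at most one. The substitution $s=\phi+\tau w$ shows that, as $\epsilon\to0$, it converges weakly

- to the unit mass at $\tau(x)$ if $\phi<0\le\phi+w$,
- to minus this mass if $\phi+w<0\le\phi$,
- to zero in all other cases.

The one-sided support of $\delta$ is what makes this true also in the cases of equality. In each case, the limit has mass $-\theta_w(x)$. The quantities $H_K[\phi_\tau]$ and $a_S[\phi_\tau]$ are bounded and continuous where $|\phi_\tau|\le\rho$, so dominated convergence gives (5.5). □

The denominator $|\nabla_S\phi|$ in (4.5) degenerates at tangencies. The following cancellation compensates for this.

**Lemma 5.4.** *Let $\phi$ be regular. There are $\rho,C>0$ such that, whenever $\|\psi-\phi\|\le\rho$,*

$$
|a_S[\psi]-g_S|\le C|\nabla_S\psi|^2\qquad\text{on }\overline S\cap\{|\phi|\le\rho\}. \tag{5.6}
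$$

*Proof.* Choose a relatively open neighborhood $U$ of $T_S$ in $\overline S$ on which (4.2) holds and $|\nu_K\cdot\nabla\phi_K|$ is bounded away from zero for $K\sim S$. For small $\rho$, compactness shows that $|\nabla_S\psi|$ is bounded away from zero on $(\overline S\setminus U)\cap\{|\phi|\le\rho\}$. There, (5.6) follows from the boundedness of its left side.

On $U$, and for small $\rho$, we may write

$$
\nabla\psi_K=|\nu_K\cdot\nabla\psi_K|\,(\sigma_K\nu_K+\xi),\qquad \xi\perp\nu_K,\quad|\xi|\le C|\nabla_S\psi|.
$$

Since $Z_K$ is homogeneous of degree zero, Euler's identity gives

$$
\begin{aligned}
\sigma_K\nu_K\cdot Z_K(x,\nabla\psi_K)&=F_K(x,\sigma_K\nu_K+\xi)-\xi\cdot Z_K(x,\sigma_K\nu_K+\xi)\\
&=F_K(x,\sigma_K\nu_K)+O(|\xi|^2).
\end{aligned}
$$

The last equality is Taylor's formula about $\sigma_K\nu_K+\xi$. Multiplying by $\sigma_K$ and summing over $K\sim S$ proves the claim. □

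*Proof of theorem 4.2.* Absolute convergence and the bound on $L$ follow from regularity, lemma 5.4 with $\psi=\phi$, and the second inequality in (5.3). Positive homogeneity holds because $\Gamma_P^{tw}=\Gamma_P^w$ for $t>0$.

For small $w$, lemma 5.3 applies and gives

$$
J_2(\phi+w)-J_2(\phi)-W(w)=\sum_K\int_KH_K^*\,\theta_w\,dV-\sum_S\int_S(a_S^*-g_S)\,\theta_w\,dS. \tag{5.7}
$$

*The element terms.* Where $\theta_w\neq0$, the gradient $\nabla\phi_K$ is bounded away from zero. This set thus has volume $O(\|w\|)$ by (5.4). On it, $H_K^*-H_K\to0$ uniformly as $\|w\|\to0$. We may therefore replace $H_K^*$ by $H_K$ at a cost of $o(\|w\|)$. Lemma 5.1, applied to a continuous function that agrees with $H_K$ near the zero set, now gives the first sum in (4.5).

*The face terms away from tangency.* Fix $\eta>0$, and let $\zeta_\eta=\zeta(\nabla_S\phi/\eta)$. The subset of $S$ where $(1-\zeta_\eta)\theta_w\ne0$ has measure at most $C\eta^{-2}\|w\|$ by (5.4). On it, $|a_S^*-a_S|\le C\|w\|$. Hence lemma 5.1 yields, for fixed $\eta$,

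$$
-\int_S(1-\zeta_\eta)(a_S^*-g_S)\,\theta_w\,dS=\int_{\Gamma_S^w}(1-\zeta_\eta)(a_S-g_S)\frac{w}{|\nabla_S\phi|}\,d\gamma+o(\|w\|). \tag{5.8}
$$

*The face terms near tangency.* By lemma 5.4,

$$
|a_S^*-g_S|\le C\big(|\nabla_S\phi|^2+\|w\|^2\big)\qquad\text{where }\theta_w\ne0. \tag{5.9}
$$

The two inequalities in (5.3) then give

$$
\begin{aligned}
\int_S\zeta_\eta\,|a_S^*-g_S|\,|\theta_w|\,dS&\le C\,\omega(2\eta)\|w\|+C\|w\|^2,\\
\int_{\Gamma_S^w}\zeta_\eta\,|a_S-g_S|\frac{|w|}{|\nabla_S\phi|}\,d\gamma&\le C\,\omega(2\eta)\|w\|,
\end{aligned}
$$

with $C$ independent of $\eta$. Together with (5.8), this shows that

$$
\limsup_{\|w\|\to0}\frac1{\|w\|}\left|\int_S(a_S^*-g_S)\,\theta_w\,dS+\int_{\Gamma_S^w}(a_S-g_S)\frac{w}{|\nabla_S\phi|}\,d\gamma\right|\le C\,\omega(2\eta).
$$

Letting $\eta\to0$ proves (4.3).

*Lipschitz continuity.* Suppose that all $g_S$ vanish, and let $\psi$ and $\psi+w$ lie in a sufficiently small ball around $\phi$. Apply lemma 5.3 with $\psi$ in place of $\phi$. The element terms are bounded by $C\|w\|$, by (5.4) and the uniform lower bound on $|\nabla\psi_K|$ near the zero set. By lemma 5.4, each face term is bounded by

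$$
C\int_{S\cap\{|\psi|\le\|w\|\}}\big(|\nabla_S\psi|^2+\|w\|^2\big)\,dS,
$$

which is at most $C\|w\|$ by (5.4). All constants are uniform on the ball. □

### 5.3 Continuity and differentiability

We use the Cramér–Wold argument [2]. A finite signed measure on $\mathbb R^d$ vanishes if its image under every linear functional vanishes, because its Fourier transform is then zero.

*Proof of corollary 4.4.* (i) Let $m$ be the sum of the measures $g_S\,dS$ restricted to $S\cap\{\phi=0\}$. The measure of $S\cap\{0<|\phi|\le\|w\|\}$ tends to zero with $\|w\|$. Thus, by (4.3),

$$
J_2(\phi+w)-J_2(\phi)=-m(\{w<0\})+o(1).
$$

If $m=0$, then $J_2$ is continuous at $\phi$. Conversely, continuity along the rays $tw$, with $w$ affine, shows that $m$ vanishes on all open half-spaces. Hence $m=0$. Since the faces are disjoint, this is the stated condition.

(ii) Almost everywhere on $S\cap\{\phi=0\}$, we have $|\nabla\phi_K|=|\nu_K\cdot\nabla\phi_K|$. Likewise, almost everywhere on $e\cap\{\phi=0\}$, we have $|\nabla_S\phi|=|\mu_S\cdot\nabla_S\phi|$. Definition (3.1) therefore gives

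$$
L(w)+L(-w)=-\sum_S\int_{S\cap\{\phi=0\}}b_S|w|\,dS+\sum_e\int_{e\cap\{\phi=0\}}c_e|w|\,d\gamma=:\int|w|\,d\tilde m .
$$

The measure $\tilde m$ is finite by lemmas 5.2 and 5.4. The odd part $\tfrac12(L(w)-L(-w))$ is always linear and bounded. Indeed, it is obtained from (4.5) by including, with weight one half, all zeros on $\partial P$ where $\mu_P\cdot\nabla_P\phi\ne0$. Thus $\tilde m=0$ implies Fréchet differentiability.

Conversely, differentiability implies that $\int|\xi\cdot x-s|\,d\tilde m(x)=0$ for all $\xi$ and $s$. Differentiating twice in $s$, in the sense of distributions, shows that the image of $\tilde m$ under $x\mapsto\xi\cdot x$ vanishes. Hence $\tilde m=0$. Since faces and subfaces are disjoint, this is the stated condition.

(iii) It suffices to show that $S\cap\{|\phi|\le t\}$ has measure $O(t^{1/k})$ as $t\to0^+$. This is trivial if $\phi|_S$ is a nonzero constant. Otherwise, let $j\le k$ be its degree, and choose a direction in $S$ in which its top-degree part is nonzero. On each line in this direction, $\phi$ is a polynomial of degree $j$ with the same nonzero leading coefficient. Every point where $|\phi|\le t$ thus lies within $Ct^{1/j}$ of one of the $j$ complex roots. Fubini's theorem completes the proof. □

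*Proof of corollary 4.5.* If $\phi_K\equiv0$, then $J_2^K(\phi+tw)=J_2^K(w)$ for every $t>0$. On the remaining elements $\phi$ is regular, and theorem 4.2 applies to the mesh that they form.

If $\phi|_S\not\equiv0$, then $T_S=\emptyset$, and we take $g_S=0$. If $\phi|_S\equiv0$, then $T_S=\overline S$ and $\Gamma_S^w=\emptyset$, and on $S$ the function $\theta_{tw}$ is the indicator of $\{w<0\}$. Substitution into (4.3) gives the result. □

### 5.4 The discrete compliance $J_h$

*Proof of theorem 4.6.* Let $\phi_t=\phi+tw$, $\Omega_t=\{\phi_t<0\}$, and $\mathcal L_t=\mathcal L(\phi_t,\cdot)$. Fix a norm $|\cdot|$ on $U_h$. Theorems 4.1 and 4.2, applied to the finitely many coefficients of the quadratic polynomial $\mathcal L_t$, give

$$
\mathcal L_t(v)=\mathcal L_0(v)+t\mathcal L'(v)+o(t)(1+|v|^2), \tag{5.10}
$$

uniformly in $v$. Testing with any $v$ that equals $u_h$ in $\Omega$ shows that the lower limit of the difference quotient of $J_h$ is at least $\mathcal L'(v)$. It remains to bound the upper limit.

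Let $N$ consist of the functions in $U_h$ that vanish in $\Omega$, and hence on every element meeting $\Omega$. Let $N_1\subset N$ consist of those that also vanish on the elements of $\mathscr B$. Choose complements such that

$$
U_h=Y_0\oplus N,\qquad N=Y_1\oplus N_1 .
$$

We may take $u_h\in Y_0$. By (4.8), $\mathcal L'$ does not depend on the component in $N_1$.

*The component in $N_1$ is negligible.* Let $E_t$ be the part of $\Omega_t$ in those elements that neither meet $\Omega$ nor belong to $\mathscr B$. Lemma 5.1 gives $|E_t|=o(t)$. On $E_t$, we have $|\phi_t|\le Ct$, and $\boldsymbol V\cdot\nabla\phi_t\ge c>0$ for small $t$.

Each $z\in N_1$ vanishes almost everywhere in $\Omega_t\setminus E_t$. The divergence theorem on $\Omega_t$, applied to the Lipschitz fields $|z|\phi_t\boldsymbol V$ and $|z|\boldsymbol V$, gives respectively

$$
\int_{E_t}|z|\le Ct\int_{E_t}(|\nabla z|+|z|),\qquad\int_{\partial\Omega_t}|z|\le C\int_{E_t}(|\nabla z|+|z|).
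$$

For small $t$, both left sides are thus bounded by $C|E_t|^{1/2}\|\nabla z\|_{L^2(E_t)}$. It follows that, for every $y\in U_h$,

$$
\begin{aligned}
\mathcal L_t(y+z)-\mathcal L_t(y)&\le C(1+|y|)\,|E_t|^{1/2}\|\nabla z\|_{L^2(E_t)}-\|\nabla z\|_{L^2(E_t)}^2\\
&\le o(t)(1+|y|^2),
\end{aligned} \tag{5.11}
$$

uniformly in $z\in N_1$.

*The other components are controlled.* Functions in $N$ vanish on $\partial\Omega$, and $w<0$ on $\Gamma_K^w$ for $K\in\mathscr B$. By (4.8), the quadratic part of $\mathcal L'$ on $N$ is therefore

$$
-\sum_{K\in\mathscr B}\int_{\Gamma_K^w}|\nabla v_K|^2\frac{|w|}{|\nabla\phi_K|}\,dS .
$$

This form is negative definite on $Y_1$. Indeed, $Y_1=\{0\}$ if $\mathscr B$ is empty. If instead $v\in N$ is piecewise affine and the form vanishes, then $v_K$ is constant and has a zero for each $K\in\mathscr B$, so that $v\in N_1$.

For $y_0\in Y_0$ and $y_1\in Y_1$, we consequently have

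$$
\mathcal L'(y_0+y_1)\le C(1+|y_0|^2)-c|y_1|^2,\qquad \mathcal L_0(y_0+y_1)\le J_h(\phi)-c|y_0-u_h|^2 .
$$

By (5.10) and (5.11), each $v=y_0+y_1+z$ with $z\in N_1$ satisfies

$$
\frac{\mathcal L_t(v)-J_h(\phi)}{t}\le-\frac ct|y_0-u_h|^2+\mathcal L'(y_0+y_1)+o(1)\big(1+|y_0|^2+|y_1|^2\big).
$$

For small $t$, the right side is smaller than $\mathcal L'(u_h)-1$ unless $|y_1|\le C$ and $|y_0-u_h|\le C\sqrt t$. Taking the supremum over $v$ and letting $t\to0^+$, we conclude that

$$
\limsup_{t\to0^+}\frac{J_h(\phi_t)-J_h(\phi)}{t}\le\max_{y_1\in Y_1}\mathcal L'(u_h+y_1).
$$

This matches the lower bound. □
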